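# A short proof of Bunke's index theorem for the regulator of a smooth manifold, and of his conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke constructed a regulator $K_n(C^\infty X)\to ku\,\mathbb C/\mathbb Z^{-n-1}(X)$ for $n>\dim X$. He conjectured that its pairing with a Dirac operator is the Connes–Karoubi multiplicative character, and proved this for topologically trivial classes. We give a short construction of the same regulator and deduce the index formula from the five lemma and naturality. The argument applies to all classes, so it also proves the conjecture.

## 1. Results

Let $C^\infty X$ be the algebra of smooth complex functions on a manifold $X$, which may be noncompact and may have corners.

**Theorem A.** *For $n>\dim X$ there is a homomorphism*
$$\sigma_n:K_n(C^\infty X)\longrightarrow ku\,\mathbb C/\mathbb Z^{-n-1}(X),$$
*natural in $X$, which for $X=\mathrm{pt}$ and $n$ odd is the classical regulator $K_n(\mathbb C)\to\mathbb C/\mathbb Z$.*

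Now let $X$ be closed and $n$ even. An *$n$-summable Fredholm module* $\mathcal F$ consists of a unital $*$-representation of $C(X)$ on a separable Hilbert space and an orthogonal projection $\Pi$, of infinite rank and corank, such that $[\Pi,f]$ lies in the Schatten class $\mathcal L^n$ for every smooth $f$.

It has a class $[\mathcal F]\in KU_1(X)$, which pairs with $ku\,\mathbb C/\mathbb Z^{-n-1}(X)$ with values in $\mathbb C/\mathbb Z$. It also has a classifying homomorphism $b:C^\infty X\to\mathcal M$ to the Connes–Karoubi algebra, which carries the multiplicative character $\delta:K_n(\mathcal M)\to\mathbb C/\mathbb Z$. These notions are recalled in §2.

**Theorem B.** *Let $X$ be closed, let $n>\dim X$ be even, and let $\mathcal F$ be an $n$-summable Fredholm module. Then*
$$\delta(b_*x)=\langle\sigma_n(x),[\mathcal F]\rangle\qquad\text{for every }x\in K_n(C^\infty X).$$

The main example is the positive spectral projection of a generalized Dirac operator on a closed manifold of odd dimension $d$, with $n=d+1$.

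**Previous results.** Bunke [B] proved Theorem A. He conjectured Theorem B for Dirac operators with $n=d+1$, and proved it when $x$ vanishes in topological $K$-theory. He later gave another construction of such a regulator, again by differential cohomology [B2]. The multiplicative character was computed on products of exponentials by Kaad [Ka]; for symbols on the circle see [CP, HK]. I know of no other proof of Bunke's index theorem and no earlier proof of his conjecture.

**What is new.** The proof in [B] uses sheaves of spectra, two differential $K$-theories, a comparison with the Chern–Weil character, $\eta$-invariants, and a comparison of cyclic cocycles through the Atiyah–Singer theorem. The proofs in §§3–4 use none of these.

The idea is that, above the dimension, Karoubi's multiplicative $K$-theory of $C^\infty X$ is topological $K$-theory with $\mathbb C/\mathbb Z$ coefficients, *through a map defined for every Fréchet algebra*. The index formula is the naturality of this map with respect to $b$. Neither topological triviality nor the Dirac operator plays a role.

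Section 5 checks that our $\sigma_n$ is Bunke's. It also exhibits a topologically nontrivial class above the dimension, whose existence was left open in [B].

**Borrowed ideas.** Multiplicative $K$-theory and its relation to $\mathbb C/\mathbb Z$ coefficients go back to Karoubi [K1]. Perrot [P] studies the maps that Fredholm modules induce on it. From [B] we take the use of the vanishing (2) below, and the observation that Chern characters span the relevant cyclic homology group.

## 2. Definitions and standard facts

We work in the $\infty$-category of spectra and regard chain complexes as spectra. Write $E_k=\pi_kE$. Let $E^X$ be the function spectrum, so that $\pi_kE^X=E^{-k}(X)$. For $k\ge0$ this group depends only on the connective cover of $E$.

**(F1) The Chern character** ([CT, §4], [K2]). For a unital Fréchet algebra $A$, let $K(A)$ be its connective algebraic $K$-theory. Put $A_\bullet=C^\infty(\Delta^\bullet,A)$. Topological $K$-theory is $T(A)=|K(A_\bullet)|$, and $T(\mathbb C)=ku$. Let $\partial:K^{\rm rel}\to K$ be the fibre of $K\to T$.

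Let $N(A)\subset P(A)$ be the continuous negative and periodic cyclic complexes. Thus $\pi_{k+1}(P/N)=HC_{k-1}$. Both $T$ and $P$ are invariant under smooth homotopies, and $P(A)\simeq|P(A_\bullet)|$. The Goodwillie–Jones character $K\to N$ therefore gives a natural commutative square
$$
\begin{array}{ccc}
K(A)&\longrightarrow&N(A)\\
\downarrow&&\downarrow\\
T(A)&\xrightarrow{\ \mathrm{ch}\ }&P(A).
\end{array}\tag{1}
$$
On vertical fibres it induces $\mathrm{ch}^{\rm rel}:K_n^{\rm rel}(A)\to HC_{n-1}(A)$. We also write $\mathrm{ch}$ for the composite $T\to P/N$.

**(F2) Differential forms.** Put
$$P(X)=\prod_{p\in\mathbb Z}\Omega^*(X)[2p],\qquad N(X)=\prod_{p\in\mathbb Z}\Omega^{\ge p}(X)[2p],$$
where a $q$-form in the factor $p$ has homological degree $2p-q$. If $p\le q\le\dim X$, then $2p-q\le\dim X$. Hence
$$N_k(X)=0\qquad\text{for }k>\dim X.\tag{2}$$

The map $f_0\otimes\dots\otimes f_q\mapsto\frac1{q!}f_0\,df_1\cdots df_q$ induces $N(C^\infty X)\to N(X)$ and $P(C^\infty X)\to P(X)$. By Connes' theorem [C, II.6], these are equivalences for closed $X$.

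The Goodwillie–Jones character lifts the Dennis trace, which is multiplicative [L, §8.4; Mc]. So for units $z_1,\dots,z_p$, the image of the symbol $\{z_1,\dots,z_p\}$ in the factor $p$ is $\pm\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_p}{z_p}$.

**(F3) Restriction to simplices.** Let $G$ be a homotopy invariant contravariant functor from manifolds to spectra. Restriction to smooth singular simplices gives the *coassembly map* (compare [DWW])
$$c:G(X)\longrightarrow\operatorname*{holim}_{\Delta^k\to X}G(\Delta^k)\simeq G(\mathrm{pt})^X.$$
It is natural in $X$ and in $G$. For $G=\Omega^*$, and hence for $G=P$, it is an equivalence by de Rham's theorem.

If $A$ is a Banach algebra, or $C^\infty X$ with $X$ closed, then $\Omega^{\infty+1}T(A)\simeq GL(A)$ with its usual topology [CK, §3; CT, §4]. For $T(X):=T(C^\infty X)$, the map $c$ is the usual passage from smooth to continuous bundles. For closed $X$, the map $\Omega^{\infty+1}c$ is the weak equivalence $GL(C^\infty X)\to\operatorname{Map}(X,GL(\mathbb C))$. Thus
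$$c:T_k(X)\xrightarrow{\ \cong\ }ku^{-k}(X)\qquad(X\text{ closed},\ k\ge1).$$

**(F4) The multiplicative character** ([CK, in particular 4.10]). For even $n\ge2$, let $\mathcal M$ be the Banach algebra of bounded operators $(a_{ij})$ on $\ell^2\oplus\ell^2$ with $a_{12},a_{21}\in\mathcal L^n$. The splitting by $\Pi$ and $1-\Pi$ defines $b:C^\infty X\to\mathcal M$. It is continuous by the closed graph theorem.

The entry $a_{11}$ defines a homomorphism from $\mathcal M$ to the Calkin algebra, and hence the Fredholm index map $\operatorname{ind}:T(\mathcal M)\to\Sigma KU$. One has $T_n(\mathcal M)=0$. The Connes–Karoubi cyclic cocycle gives a linear map $\phi:HC_{n-1}(\mathcal M)\to\mathbb C$, normalized as in [B] by
$$\phi(\mathrm{ch}\,t)=\operatorname{ind}(t)\in\mathbb Z\qquad(t\in T_{n+1}(\mathcal M)).\tag{3}$$
Since $T_n(\mathcal M)=0$, the map $\partial$ is onto $K_n(\mathcal M)$. The multiplicative character is defined by
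$$\delta(\partial z)=\phi(\mathrm{ch}^{\rm rel}z)\bmod\mathbb Z.\tag{4}$$

**(F5) The $K$-homology class** ([At, BDF, KKS]). The class $[\mathcal F]$ is characterized by Toeplitz indices. Let $Y$ be a finite pointed complex and $g:Y\to GL(C^\infty X)$ a pointed map. The slant product of $[g]\in\widetilde{KU}{}^{-1}(Y\wedge X_+)$ with $[\mathcal F]$ is the index of the family $\Pi g\Pi$ in $\widetilde{KU}{}^0(Y)$. We use the same sign convention for the index here and in (3).

## 3. The regulator

### Coefficients in $\mathbb C/\mathbb Z$

A map of spectra $f:E\to Q$ has a natural exact sequence
$$E_{n+1}\xrightarrow{f}Q_{n+1}\xrightarrow{a}\pi_n\operatorname{fib}(f)\to E_n\xrightarrow{f}Q_n.\tag{5}$$
We fix the sign of $a$ so that the boundary map of $\Sigma^{-1}Q\xrightarrow{a}\operatorname{fib}(f)\to E$ is $f$.

Put
$$E_{\mathbb C}=E\wedge H\mathbb C,\qquad E^\flat=\operatorname{fib}(E\to E_{\mathbb C})\simeq\Sigma^{-1}E\,\mathbb C/\mathbb Z,$$
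with the last identification chosen so that $a$ is reduction modulo $\mathbb Z$.

If $Q$ is a complex of $\mathbb C$-vector spaces, then $f$ extends canonically to a $\mathbb C$-linear map $E_{\mathbb C}\to Q$. Taking fibres gives a map, natural in $f$,
$$j:E^\flat\longrightarrow\operatorname{fib}(f).$$

**Lemma 1.** *If $E_k\otimes\mathbb C\to Q_k$ is bijective for $k=n+1$ and injective for $k=n$, then $j$ is bijective on $\pi_n$.*

*Proof.* Apply the five lemma to the sequences (5) for $E\to E_{\mathbb C}$ and $E\to Q$. ∎

**Lemma 2.** *The map $\mathrm{ch}:ku_k\otimes\mathbb C\to P_k(\mathrm{pt})$ is bijective for $k\ge0$.*

*Proof.* Both sides vanish for odd $k$ and are one-dimensional for $k=2p$. Suppose the map is zero in degree $2p$. Maps of spectra into $\mathbb C[2p]$ are determined by their effect on $\pi_{2p}$, so the component $ku\to\mathbb C[2p]$ of $\mathrm{ch}$ is null. By naturality of $c$ and de Rham's theorem, the component $T(X)\to\Omega^*(X)[2p]$ is then null for every $X$.

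But for $X=(S^1)^p$, this component sends the symbol of the coordinate functions to $\pm\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_p}{z_p}$, which is not exact. For $p=0$, read both the symbol and the form as $1$. ∎

### Multiplicative $K$-theory

For any unital Fréchet algebra $A$, define
$$W(A)=\operatorname{fib}\big(T(A)\xrightarrow{\mathrm{ch}}P(A)/N(A)\big).$$
The square (1) gives a null-homotopy of $K\to T\to P/N$, and so a map $m:K\to W$ over $T$. On the fibres over $T$ it induces $\mathrm{ch}^{\rm rel}$. We obtain maps, natural in $A$,
$$K(A)\xrightarrow{\ m\ }W(A)\xleftarrow{\ j\ }T(A)^\flat,\qquad m\circ\partial=a\circ\mathrm{ch}^{\rm rel}.\tag{6}$$

### Proof of Theorem A

Pass to differential forms by (F2), and put
$$V(X)=\operatorname{fib}\big(T(X)\to P(X)\big),\qquad W(X)=\operatorname{fib}\big(T(X)\to P(X)/N(X)\big).$$
The functor $V$ is homotopy invariant, and there is a fibre sequence $V(X)\to W(X)\to N(X)$. By (2), $V_n(X)\to W_n(X)$ is bijective for $n>\dim X$. By Lemmas 1 and 2, $j:ku^\flat\to V(\mathrm{pt})$ is an equivalence on connective covers.

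Define $\sigma_n$ as the composite
$$K_n(C^\infty X)\xrightarrow{m}W_n(X)\xleftarrow{\cong}V_n(X)\xrightarrow{c}V(\mathrm{pt})^{-n}(X)\xleftarrow[\cong]{j}(ku^\flat)^{-n}(X).\tag{7}$$
The last group is $ku\,\mathbb C/\mathbb Z^{-n-1}(X)$, and every arrow is natural in $X$.

For $X=\mathrm{pt}$, the map $j:\tau_{\ge1}ku^\flat\to\tau_{\ge1}W(\mathrm{pt})$ is an equivalence. So $\sigma_n$ is induced by the lift
$$j^{-1}m:\tau_{\ge1}K(\mathbb C)\to\Sigma^{-1}ku\,\mathbb C/\mathbb Z$$
of $K(\mathbb C)\to ku$. This is the classical construction of the regulator recalled in [B, §1], with the lift supplied by the Chern character. Explicitly, for odd $n$, (6) shows that $\sigma_n(\partial z)$ is the class of $\mathrm{ch}^{\rm rel}z$ in $HC_{n-1}(\mathbb C)/\mathrm{ch}(ku_{n+1})=\mathbb C/\mathbb Z$. This is Karoubi's description of the regulator [K1]. ∎

## 4. The index theorem

In this section $X$ is closed, $A=C^\infty X$, and $n>\dim X$ is even.

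**Lemma 3.** *The map $j:\pi_nT(A)^\flat\to W_n(A)$ is bijective, and $\sigma_n=c\circ j^{-1}\circ m$.*

*Proof.* By Connes' theorem we may replace $N(A),P(A),W(A)$ by $N(X),P(X),W(X)$. For $k\ge1$, (F3) identifies $T_k(A)\otimes\mathbb C\to P_k(X)$ with
$$ku^{-k}(X)\otimes\mathbb C=(ku_{\mathbb C})^{-k}(X)\longrightarrow P(\mathrm{pt})^{-k}(X).$$
The equality holds because $X$ is a finite complex, and the arrow is bijective by Lemma 2. By (2), $P(X)\to P(X)/N(X)$ is bijective on $\pi_{n+1}$ and injective on $\pi_n$. So Lemma 1 shows that $j$ is bijective.

The map $j$ factors through $j:T(X)^\flat\to V(X)$, which is natural in $X$ and therefore commutes with $c$. Hence (7) equals $c\,j^{-1}m$. ∎

In analytic $K$-homology, the next lemma is the definition of the pairing with coefficients. We include its derivation from (F5).

**Lemma 4.** *For $y\in\pi_nT(A)^\flat$, one has $\langle c(y),[\mathcal F]\rangle=\operatorname{ind}^\flat(b_*y)$ in $\pi_n(\Sigma KU)^\flat=\mathbb C/\mathbb Z$.*

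*Proof.* The two sides are induced by two maps $T(A)\to\Sigma KU$. One is $c$ followed by the slant product with $[\mathcal F]$ and Bott periodicity. The other is $\operatorname{ind}\circ\,b_*$. By (F5), they agree on $[\Sigma Y,T(A)]=[Y,GL(A)]$ for every finite pointed complex $Y$.

Now $E^\flat=E\wedge\mathbb S^\flat$, where $\mathbb S^\flat$ is a Moore spectrum with cells in dimensions $-1$ and $0$. So $y$ comes from $\pi_n(T(A)\wedge L)$ for a finite subcomplex $L\subset\mathbb S^\flat$. By Spanier–Whitehead duality, $\pi_n(E\wedge L)=[\Sigma Y,E]$ naturally in $E$, where $Y$ is a finite complex with cells in dimensions $n-1$ and $n$. The two maps therefore agree on $y$. ∎

### Proof of Theorem B

Since $T_n(\mathcal M)=0$, the sequence (5) gives
$$W_n(\mathcal M)=HC_{n-1}(\mathcal M)\big/\mathrm{ch}\,T_{n+1}(\mathcal M),\qquad \pi_nT(\mathcal M)^\flat=T_{n+1}(\mathcal M)\otimes\mathbb C/\mathbb Z.$$
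In these terms, $j(t\otimes\lambda)=[\lambda\,\mathrm{ch}\,t]$. By (3), $\phi$ descends to a map $\bar\phi:W_n(\mathcal M)\to\mathbb C/\mathbb Z$, and $\bar\phi\circ j=\operatorname{ind}^\flat$. By (4) and (6), $\bar\phi\circ m=\delta$.

Naturality of (6) gives the commutative diagram
$$
\begin{array}{ccccc}
K_n(A)&\xrightarrow{\ m\ }&W_n(A)&\xleftarrow[\cong]{\ j\ }&\pi_nT(A)^\flat\\
\downarrow b_*&&\downarrow b_*&&\downarrow b_*\\
K_n(\mathcal M)&\xrightarrow{\ m\ }&W_n(\mathcal M)&\xleftarrow{\ j\ }&\pi_nT(\mathcal M)^\flat.
\end{array}
$$
Let $x\in K_n(A)$. By Lemma 3 there is $y$ with $m(x)=j(y)$ and $\sigma_n(x)=c(y)$. The diagram and Lemma 4 give
$$\delta(b_*x)=\bar\phi(m\,b_*x)=\bar\phi(j\,b_*y)=\operatorname{ind}^\flat(b_*y)=\langle\sigma_n(x),[\mathcal F]\rangle.\qquad∎$$

## 5. Comparison with Bunke's statements

Nothing in this section is used above.

**The regulators agree.** In [B, §2], $N(X)$ and $P(X)$ are called $DD^-(X)$ and $DD^{per}(X)$. There the map $\mathrm{ch}$ is factored, naturally in $X$, as $T(X)\to ku^X\to P(X)$, with the first arrow the identity for $X=\mathrm{pt}$. Naturality of $c$ identifies this factorization with
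$$T(X)\xrightarrow{c}ku^X\to P(\mathrm{pt})^X\simeq P(X).$$

Bunke's differential $K$-theory is $\widehat{ku}(X)=\operatorname{fib}(ku^X\to P(X)/N(X))$, and his differential regulator is the composite $K(C^\infty X)\to W(X)\to\widehat{ku}(X)$. On the fibres over $N(X)$, the second arrow is $c:V(X)\to V(\mathrm{pt})^X$. He defines $\sigma_n$ by lifting to $\pi_nV(\mathrm{pt})^X$ and identifying this group with $ku\,\mathbb C/\mathbb Z^{-n-1}(X)$ through the Chern character. This is (7). Rescaling the factors of $P$ by powers of $2\pi i$ changes nothing, because $j$ is defined by $\mathrm{ch}$ itself.

Thus Theorem B contains both the index theorem and the conjecture stated in [B, §1].

**The explicit form of the pairing.** In [B, §3] the pairing with a Dirac operator $D$ is also written in terms of $\eta$-invariants and the index form $\hat A(D)$. We do not reprove that description in general. On the classes covered by Bunke's theorem it is immediate, as follows.

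Let $x=\partial z$. By the proof of Lemma 3, we can write $\mathrm{ch}^{\rm rel}z=\sum\lambda_i\,\mathrm{ch}\,t_i$ with $t_i\in T_{n+1}(C^\infty X)$ and $\lambda_i\in\mathbb C$. By (6), $\sigma_n(x)$ is the reduction of $\sum t_i\otimes\lambda_i$ modulo $\mathbb Z$. Its pairing with $[D]$ is $\sum\lambda_i\operatorname{ind}(b_*t_i)$. Bunke's explicit formula gives $\sum\lambda_i\int_X\hat A(D)\wedge\mathrm{ch}^{CW}(t_i)$, where $\mathrm{ch}^{CW}$ is the Chern–Weil character. The two are equal by the Atiyah–Singer formula. So his theorem follows with either description of the pairing.

**A topologically nontrivial class.** Let $X=S^3/(\mathbb Z/3)$ be a lens space. Then $\widetilde{KU}{}^0(X)\cong H^2(X;\mathbb Z)=\mathbb Z/3$. Choose $e\in K_0(C^\infty X)=KU^0(X)$ of order $3$. It extends along the bottom cell $i:\mathbb S\to\mathbb S/3$ to a map $\bar e:\mathbb S/3\to K(C^\infty X)$.

Adams [A] constructed a map $v:\Sigma^4\mathbb S/3\to\mathbb S/3$ that is an isomorphism in $KU$-homology. Put
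$$x=\bar e\circ v\circ\Sigma^4i\in K_4(C^\infty X).$$
The group $KU_4(\mathbb S/3)=\mathbb Z/3$ is generated by the class of $v\circ\Sigma^4i$. It is also generated by $\beta^2i$, where $\beta$ is the Bott element, so these two classes agree up to sign. The composite $\mathbb S/3\to K(C^\infty X)\to KU^X$ extends $KU$-linearly to $KU\wedge\mathbb S/3$. Hence $x$ maps to $\pm\beta^2e\ne0$ in $KU^{-4}(X)$.

Already for Dirac operators in dimension $3$, Theorem B therefore covers classes outside the scope of Bunke's theorem.
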